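\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof.]{\noindent{\bf #1}}{\begin{flushright}$\Box$\end{flushright}}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}

\begin{document}
\title{Conics, del Pezzo threefolds, and the classification of tri--K\"ahler metrics}
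\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, near a generic point, the Riemannian conformal structures in dimension four which contain $k\geq 3$ linearly independent K\"ahler metrics. Apart from three exceptional families, they all arise from the construction of Moraru and Dunajski--Tod on the space of plane conics. Two of these families give counterexamples to the claim that only hyper--K\"ahler metrics are missed. The values of $k$ which occur are $3,4,5,6,7,8$ and $10$. If $k\geq 6$ then the twistor space is an open set in a resolution of a del Pezzo threefold of degree $k-2$. This is sharp, as the structures with $k=5$ can depend on a free holomorphic function. Up to analytic continuation there is one structure with $k=7$, which we find explicitly, and there are two with $k=8$.
\end{abstract}
\maketitle

\section{Introduction}
A conformal class in four dimensions can contain many K\"ahler metrics. Let $X$ be a connected, simply connected, oriented four--manifold with a Riemannian conformal structure $[\gamma]$, and let $\cK$ be the vector space of self--dual conformal Killing--Yano two--forms. Pontecorvo \cite{Pon} observed that a non--zero $\omega\in\cK$ makes $|\omega|^{-2}\gamma$ K\"ahler away from the zeros of $\omega$, and that all K\"ahler metrics in $[\gamma]$ compatible with the orientation are of this form. They are therefore counted by
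\[
k=\dim\cK .
\]
It is known that $k\leq 10$, and that $k\geq 2$ forces $[\gamma]$ to be anti--self--dual (ASD) \cite{DTk,ABM}. There is then a twistor space $\cZ$ \cite{Pen,AHS}, and $\cK$ is the space of real sections of $\kappa_\cZ^{-1/2}$. A structure with $k\geq 3$ is called tri--K\"ahler.

Dunajski and Tod \cite{DT}, developing the work of Moraru \cite{Mor}, obtained tri--K\"ahler structures from a linear system. Let $M=SL(3,\R)/SO(3)$ be the space of real plane conics $ZAZ^T=0$ with $A$ positive definite and unimodular. There is an isomorphism $\rho$ between its complexified tangent vectors and binary quartics. The invariants of a quartic give a metric $g$ and a cubic form $G$ on $M$, and so an operator $(\Box F)_a={G_a}^{bc}\nabla_b\nabla_cF$. Let $F$ be a real local solution of
\begin{equation}\label{system}
\Delta_gF=-\frac1{12}F,\qquad \Box F=\frac1{24}dF,
\end{equation}
with the normalisations of \cite{DT}, such that the cubic invariant $J$ of the quartic $\rho(dF)$ is non--zero. A conformal structure on $\{F=0\}$ is defined by the null cone
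\begin{equation}\label{cone}
\{hl:\ l \mbox{ is linear},\ h\mbox{ is cubic, and }\langle h,\rho(dF)\rangle_3=0\},
\end{equation}
where $\langle\ ,\ \rangle_3$ is the third transvectant. The main result of \cite{DT} (Theorem 2 there) says that this structure is ASD and tri--K\"ahler. That paper also records an unproved claim of Moraru: every tri--K\"ahler structure which is not hyper--K\"ahler should arise in this way. We show that the claim, in this form, is false, and we find all the exceptions. Below, `near a generic point' means in a neighbourhood of each point of an open dense set.

\begin{mainthm}\label{thm1}
Let $k\geq 3$. Exactly one of the following holds near a generic point of $X$.
\begin{enumerate}
\item $[\gamma]$ is the structure \eqref{cone} on the zero locus of a solution to \eqref{system} with $J\neq0$.
\item $k=3$, and $[\gamma]$ contains a hyper--K\"ahler metric.
\item $k=3$, and $\cZ$ is an open set in an affine bundle over a folded plane, modelled on the line bundle $\cL$ of Definition \ref{fold}.
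\item $k=4$, and $[\gamma]$ contains a metric
\begin{equation}\label{GH}
Vh+V^{-1}(d\tau+\theta)^2,\qquad d\theta=\star_h dV,
\end{equation}
where $V$ is a harmonic function on a three--manifold with a metric $h$ of constant curvature.
\end{enumerate}
In particular (1) holds whenever $k\geq5$. Both (3) and (4) occur for structures which are not hyper--K\"ahler.
\end{mainthm}

Several structures with larger $k$ are known. Andrada, Barberis and Moroianu \cite{ABM} showed that $k=8$ for the Fubini--Study and Bergman metrics with the reversed orientation. Hurtubise \cite{Hur} (see also \cite{H21}) studied the conformal structure on the space of conics in an intersection of two quadrics, and the quintic del Pezzo threefold appears in Hitchin's work on the Painlev\'e VI equation \cite{H03}. The system $|\kappa_\cZ^{-1/2}|$ is also the main tool in the classification of {\em compact} twistor spaces by Hitchin, Poon, Honda and others \cite{H81,P86,P92,Hon}. The next result assumes no compactness, symmetry or algebraicity.

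\begin{mainthm}\label{thm2}
Let $k\geq4$. Near a generic point of $X$ one of the following holds.
\begin{enumerate}
\item $k=4$. Either $[\gamma]$ contains a metric \eqref{GH}, or $\cZ$ is open in a resolution of a quartic double solid, or $\cZ$ is open in a modification of $\CP^3$ (Definition \ref{modif}).
\item $k=5$. Either $\cZ$ is open in a resolution of a cubic threefold, or it is open in a modification of a quadric threefold.
\item $k=6$, and $\cZ$ is open in a resolution of an intersection of two quadrics in $\CP^5$.
\item $k=7$, and $[\gamma]$ is locally isomorphic to the conformal class of
\begin{equation}\label{seven}
\Tr(P^2)\Tr(dP^2)-\big(\Tr(P\,dP)\big)^2+2\Tr\big([P,dP]^2\big)
\end{equation}
on $\{A\in M: A_{11}+A_{22}=A_{33}\}$, where $P=\mathrm{diag}(1,1,-1)A$.
\item $k=8$, and $[\gamma]$ contains the Fubini--Study or the Bergman metric.
\item $k=10$, and $[\gamma]$ is conformally flat.
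\end{enumerate}
The double solid, the cubic and the intersection of two quadrics are normal and have canonical singularities, and the twistor lines have degree two on them. Each of the values $k=3,\dots,8,10$ is attained.
\end{mainthm}

The threefolds in (1)--(3) conversely give structures with at least the stated $k$ whenever they carry a twistor line of degree two. For singular threefolds, and for special modifications, $k$ can be larger.

In \S\ref{sec2} we shall collect some facts about sections of line bundles near a twistor line. In \S\ref{sec3} we associate a map $X\to M$ to any three K\"ahler metrics, and show that its rank is $0$, $3$ or $4$. Rank four is the setting of \cite{Mor}, which is pursued in the thesis of Gomes \cite{Gom}. The link between that case and the Penrose--Radon transform is Moraru's, and we claim no novelty for it. In \S\ref{sec4} we apply the adjunction method of Fujita \cite{Fuj} to the complete linear system, and in \S\ref{sec5} we identify the structures with $k\geq7$. The examples in \S\ref{sec6} complete the proofs of both theorems.

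\section{Linear systems near a twistor line}\label{sec2}
\subsection{Conventions}
From now on $[\gamma]$ is ASD. The twistor space $\cZ$ has a free anti--holomorphic involution $\sigma$, and {\em real} means compatible with $\sigma$. The twistor line $L=L_x$ over $x\in X$ has normal bundle $N=\OO(1)\otimes\C^2$, and $\sigma$ acts on the factor $\C^2$ as a quaternionic structure. We have $\C\otimes T_xX=H^0(L,N)$, and a vector is null iff the corresponding section has a zero. Conversely, a real rational curve with this normal bundle and no real points has a neighbourhood which is a twistor space \cite{Pen,AHS}.

Set $\cH=\kappa_\cZ^{-1/2}$, so that $H^0(\cZ,\cH)=\C\otimes\cK$. Restricting a section to $L_x$ amounts to evaluating the two--form at $x$. The {\em degree} of a line bundle $\cM$ is its degree on $L$, so $\cH$ has degree two. We write $\ov\cM$ for the conjugate of $\sigma^*\cM$, and $V_n=H^0(L,\OO(n))$ for the space of binary forms of degree $n$.

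The elements of $\cK$ are the parallel sections of a connection \cite{DTk}, which is real analytic because ASD structures are. Local parallel sections therefore extend over the simply connected manifold $X$, and $k$ does not change if $X$ is replaced by a ball in $X$. We call this replacement {\em shrinking}, and allow the centre of the ball to move. As we can start from any ball, a statement proved after shrinking holds near a generic point. Shrinking will be used in three ways.
\begin{itemize}
\item It removes an analytic subset of $\cZ$ of codimension at least two, as this has a closed image of measure zero in $X$. Thus a meromorphic map to a projective variety becomes holomorphic. If its image is Zariski dense, it can be lifted to a resolution.
\item By Sard's theorem it turns the support of a divisor into a disjoint union of smooth surfaces, each crossing every twistor line once and transversally. None of these is fixed by $\sigma$, and a given holomorphic map can be assumed to have constant rank on each.
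\item It turns a local biholomorphism which is injective on $L$ into an open embedding.
\end{itemize}
Since $\cZ$ is simply connected, its Picard group has no torsion.

\subsection{Jets}
The first lemma is a classical argument about varieties connected by curves of low degree; compare \cite{PT}.
\begin{lemma}\label{jets}
Let $\cM\to\cZ$ be a line bundle of degree $n$.
\begin{enumerate}
\item If $n<0$ then $\cM$ has no non--zero sections. If $n\geq0$ then a section is determined by its $n$--jet at any point. In particular holomorphic functions are constant, and a non--zero section of a bundle of degree zero has no zeros.
\item There are no non--zero holomorphic one--forms on $\cZ$. A meromorphic function which is constant on twistor lines is constant.
\item Let finitely many sections of $\cM$ define a meromorphic map of generic rank $r$ to a projective space. Then the Zariski closure of its image has dimension $r$, and degree at most $n^r$.
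\end{enumerate}
\end{lemma}
\begin{pf}
The deformations of $L$ through a point $z\in L$ sweep out an open set, as $N(-1)$ is trivial. A section with vanishing $n$--jet at $z$ is zero on all of them. This gives (1), the case $n<0$ being obvious. Part (2) holds because neither $T^*\cZ|_L$ nor $N^*$ has non--zero sections.

Near a general point the map in (3) is a submersion onto an $r$--dimensional manifold. By (1), a form of degree $m$ whose $mn$--jet vanishes at a point of this manifold vanishes on the whole image. The Hilbert function of the Zariski closure is therefore at most $\binom{mn+r}{r}$, while its dimension is at least $r$.
\end{pf}

\subsection{Reality conditions}
The next three lemmas depend on the Riemannian signature.
\begin{lemma}\label{real}
Let $\delta:N\to\OO(2n)$ be a non--zero real homomorphism. Its two components span a two--dimensional space $\Pi\subset V_{2n-1}$. If $n=1$, then $\delta$ is surjective both on fibres and on sections. If $n=2$, then either
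\begin{enumerate}
\item[(a)] $\Pi$ has no common factor, and $\delta$ is surjective with kernel $\OO(-2)$, and so injective on sections; or
\item[(b)] $\Pi=qV_1$ for a quadratic $q$ with two antipodal roots, and $\delta$ has rank three on sections.
\end{enumerate}
\end{lemma}
\begin{pf}
The space $\Pi$ is preserved by the quaternionic structure on $V_{2n-1}$, so its dimension is even. Its common roots come in antipodal pairs, and the image of $H^0(L,N)$ is $V_1\cdot\Pi$. All the statements follow.
\end{pf}

\begin{lemma}\label{eval}
Let $\cV\subset\cK$ be a subspace. After shrinking, the restriction of $\cV$ to each $L_x$ has dimension $\min(\dim\cV,3)$. If $\dim\cV\geq4$, then for each $x$ there is $s\in\cV$ such that $s|_{L_x}=0$ and $ds:N\to\OO(2)$ is surjective.
\end{lemma}
\begin{pf}
We may assume that the kernel $\cV_x$ of the restriction has constant dimension. Suppose that it is non--zero. It cannot be independent of $x$, so after shrinking there is a smooth family $s(x)\in\cV_x$ whose derivative, at every $x$, takes some value outside $\cV_x$. Differentiating $s(x)|_{L_x}=0$ along $v\in H^0(L_x,N)$ gives
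\[
ds(v)=-(\p_vs)|_{L_x},
\]
where $ds$ is the normal derivative of the section $s(x)$. Thus $ds$ is real and non--zero, and its image on sections lies in the restriction of $\C\otimes\cV$. Now apply Lemma \ref{real} with $n=1$.
\end{pf}

\begin{lemma}\label{degone}
Let $\cM$ have degree one, and $h^0(\cZ,\cM)\geq3$.
\begin{enumerate}
\item If $h^0(\cZ,\cM)\geq4$, or if $\cM\cong\ov\cM$, then $[\gamma]$ is conformally flat and $k=10$.
\item If $\cM\otimes\ov\cM\cong\cH$ and $k\leq8$, then $k=8$, and after shrinking $[\gamma]$ contains the Fubini--Study or the Bergman metric.
\end{enumerate}
\end{lemma}
\begin{pf}
An isomorphism $\cM\cong\ov\cM$ gives an anti--linear lift of $\sigma$ to $\cM$. Its square is a constant, which is negative as $\cM|_L=\OO(1)$. Then $h^0(\cZ,\cM)$ is even, so in both cases of (1) there are four independent sections. Their one--jets are independent everywhere by Lemma \ref{jets}. They define a local biholomorphism to $\CP^3$ taking twistor lines to lines, which proves (1).

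For (2) take independent sections $u_1,u_2,u_3$ of $\cM$, and let $v_i$ be the conjugate sections of $\ov\cM$. By Lemma \ref{jets}(2) two independent sections are independent on a generic line, so after shrinking they have no common zeros. As $k\leq8$ there is a relation $\sum h_{ij}u_iv_j=0$. The space of relations is preserved by Hermitian conjugation, so we can take $h$ to be Hermitian, and then diagonal. It cannot have rank one. If it had rank two, say $u_1v_1=\pm u_2v_2$, then $u_1$ and $v_2$ would have the same divisor, and (1) would give $k=10$. Hence
\[
(u,v):\cZ\longrightarrow\CP^2\times\CP^2
\]
takes values in the flag manifold $\sum h_{ij}u_iv_j=0$.

The map $u$ is a submersion by Lemma \ref{jets}(1), and it maps $L$ isomorphically to a line. The kernel of $du$ therefore projects to a sub--bundle $\OO(1)\otimes c$ of $N$, where $c\in\C^2$. The kernel of $dv$ projects to the conjugate sub--bundle, which is complementary. Thus $(u,v)$ is a local biholomorphism along $L$, and $k\geq h^0(\OO(1,1))=8$. The twistor lines map to the real curves of bidegree $(1,1)$ over those lines of $\CP^2$ on which $h$ is definite. These are the twistor lines of the Fubini--Study metric if $h$ is definite, and of the Bergman metric otherwise.
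\end{pf}

\section{Three K\"ahler metrics and plane conics}\label{sec3}
By a {\em triple} we mean three linearly independent elements of $\cK$. After shrinking, Lemma \ref{eval} shows that a triple defines a real holomorphic map $\phi:\cZ\to\CP^2$ with $\phi^*\OO(1)=\cH$, and that $\phi$ embeds each twistor line as a conic without real points. This gives
\[
\mu:X\longrightarrow M,\qquad \mu(x)=\phi(L_x).
\]
The matrix of $\mu(x)$ is a multiple of the inverse of the Gram matrix of the three two--forms at $x$. The derivative $\rho\circ d\mu$ is the map on sections induced by
\begin{equation}\label{delta}
d\phi:N\longrightarrow N_{\phi(L)}=\OO(4).
\end{equation}
By Lemma \ref{real} the rank of $\mu$ is $0$, $3$ or $4$, and it is $4$ iff $\phi$ is a submersion along $L$. By analyticity it is constant on an open dense set, and we call this value the {\em rank of the triple}. The rank is zero iff, after a constant change of basis, the Gram matrix is a multiple of the identity. This says that the three K\"ahler structures make up one hyper--K\"ahler structure.

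\subsection{Affine bundles}\label{affine}
Let $\Psi$ be a real submersion from a neighbourhood of $L$ to a surface $T$. Assume that $\Psi$ embeds $L$, and that $\cH=\Psi^*\OO_T(1)$ for a line bundle $\OO_T(1)$. The vertical tangent bundle is
\[
\kappa_\cZ^{-1}\otimes\Psi^*\kappa_T=\Psi^*\cL,\qquad\mbox{where}\quad \cL=\kappa_T\otimes\OO_T(2).
\]
So the fibres carry a nowhere vanishing one--form $\alpha$ with values in $\Psi^*\cL$, which is unique up to a constant and can be chosen real. Near the points of $L$ take primitives $w_i$ of $\alpha$ along the fibres, normalised to vanish on $L$. Then $w_i-w_j=\Psi^*f_{ij}$, and the cocycle $f_{ij}$ defines a real affine bundle modelled on $\cL$ over a neighbourhood of $\Psi(L)$. The maps $(\Psi,w_i)$ identify a neighbourhood of $L$ with an open set in this bundle.

\subsection{Rank four and the Penrose--Radon transform}
Let $U\subset\CP^2$ be a neighbourhood of a conic and let $f\in H^1(U,\OO(-1))$. Restricting $f$ to nearby conics, and using $H^1(\CP^1,\OO(-2))\cong\C$, defines a local function on $M$. This is the Penrose--Radon transform of $f$, and it satisfies \eqref{system} by \cite[Theorem 3.1]{DT}.

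\begin{prop}\label{rank4}
Case (1) of Theorem \ref{thm1} holds iff $\cK$ contains a triple of rank four.
\end{prop}
\begin{pf}
In case (1), let $Z^i=Z^i_{AB}\pi^A\pi^B$ parametrise the conic with matrix $A$. The three K\"ahler structures of \cite[Theorem 4.4]{DT} correspond to the conformal Killing--Yano forms $Z^i_{AB}\Sigma^{AB}$, where $\Sigma^{AB}$ is the spinor basis of $\Lambda^2_+$. Their Gram matrix is a multiple of $A^{-1}$, so $\mu$ is the inclusion.

Conversely, let a triple have rank four. Apply \S\ref{affine} to $\Psi=\phi$, so that $\cL=\OO(-1)$, and let $F$ be the transform of $[f_{ij}]$. A twistor line is a section of the affine bundle over its conic. Hence $F$ vanishes on $\mu(X)$. The $f_{ij}$ vanish on $\phi(L)$, and their normal derivatives represent the extension
\[
0\longrightarrow\OO(-2)\longrightarrow N\longrightarrow\OO(4)\longrightarrow0 .
\]
Thus $dF$ at $\mu(x)$ is the connecting map $V_4\to H^1(L,\OO(-2))$, which is non--zero because $H^1(L,N)=0$. The system \eqref{system} is real, so we can replace $F$ by its real or imaginary part and keep $dF\neq0$. Then $\mu$ is a local diffeomorphism onto $\{F=0\}$.

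Let $\Pi\subset V_3$ be spanned by the components of \eqref{delta}. The null vectors of $[\gamma]$ map to the products $hl$ with $h\in\Pi$ and $l\in V_1$. The condition $\langle h,\rho(dF)\rangle_3=0$ says that $dF(hV_1)=0$. Its solutions form a proper quaternionic subspace of $V_3$ containing $\Pi$, and so equal to $\Pi$. Therefore the null cone is \eqref{cone}. Finally, $J$ is a non--zero multiple of the determinant of the form $(q,q')\mapsto dF(qq')$ on $V_2$. A non--zero $q$ in its kernel would give $\Pi=qV_1$, which is excluded.
\end{pf}

\subsection{Rank three and folded planes}
\begin{defi}\label{fold}
Let $C$ be a conic in $M$, and let $\Gamma$ be a germ of a smooth holomorphic curve which is simply tangent to $C$ at $p$. Choose coordinates $(t,y)$ at $p$ with $\Gamma=\{y=0\}$. The preimage of $C$ under $(t,u)\mapsto(t,u^2)$ has two smooth branches. Glue a neighbourhood of one branch to a neighbourhood of the rest of $C$, and perform the conjugate operation at $\ov p$. The resulting germ of a surface $T$ along $C$, with its real structure and its map $\psi:T\to\CP^2$, is a {\em folded plane}. If $R$ is the ramification divisor of $\psi$, we set
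\[
\cL=\kappa_T\otimes\psi^*\OO(2)=\OO(R)\otimes\psi^*\OO(-1).
\]
\end{defi}
As $R\cdot C=2$, the bundle $\cL$ has degree zero and $C\subset T$ has normal bundle $\OO(2)$. Thus $T$ is the minitwistor space \cite{H82} of an Einstein--Weyl structure on the three--manifold of real conics tangent to $\Gamma$. The construction of ASD metrics on affine bundles over Einstein--Weyl spaces is due to Calderbank \cite{Cal}.

\begin{prop}\label{rank3}
If $k=3$ and a basis of $\cK$ has rank three, then case (3) of Theorem \ref{thm1} holds.
\end{prop}
\begin{pf}
By Lemma \ref{real}(b) the critical set of $\phi$ meets every twistor line in two points. After shrinking it consists of two disjoint smooth surfaces $E,\ov E$ transverse to the lines, and $\phi|_E$ has constant rank $0$ or $1$.

Suppose that $\phi(E)$ is a point $p$. The line $\ell$ through $p$ and $\ov p$ pulls back to the divisor $E+\ov E$. For any quadratic form $Q$ vanishing at $p$ and $\ov p$, the quotient $\phi^*(Q/\ell)$ is then a holomorphic section of $\cH$. This gives $k\geq4$, a contradiction.

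So near $E\cap L$ the image of $E$ is a smooth curve $\Gamma$, and along $E$ the image of $d\phi$ is $T\Gamma$. Choose coordinates $(t,y)$ with $\Gamma=\{y=0\}$. Then $t$ restricts to a coordinate on $L$. Both $\phi^*y$ and its differential vanish on $E$, so $\phi^*y=e^2b$, where $e$ is an equation of $E$. Let $d'$ be the differential along the level sets of $t$. Then
\[
d'(\phi^*y)=e\,(2b\,d'e+e\,d'b).
\]
On $L$ this represents \eqref{delta}, which vanishes only to first order by Lemma \ref{real}(b). Hence $b\neq0$ and $d'e\neq0$ at $E\cap L$. With $u=e\sqrt b$ we find that $\phi=(t,u^2)$ and $dt\wedge du\neq0$. As $u|_L$ has a simple zero, $\Gamma$ is simply tangent to $\phi(L)$. Therefore $\phi$ lifts to a submersion to a folded plane, and \S\ref{affine} applies.
\end{pf}

\section{Four or more K\"ahler metrics}\label{sec4}
Let $k\geq4$, and let $\Phi:\cZ\to\CP^{k-1}$ be given by a basis of $\cK$. By Lemma \ref{eval} we can assume that $\Phi$ is holomorphic, that it embeds each twistor line as a conic, and that $d\Phi$ has rank at least two everywhere. The Zariski closure $Y$ of its image is real and irreducible, and lies in no hyperplane. By Lemma \ref{jets} its dimension is the generic rank of $\Phi$. Resolutions of real varieties will be taken over $\R$.

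\subsection{Moraru's claim}
\begin{prop}\label{dichotomy}
If $\dim Y=2$, then $k=4$ and $[\gamma]$ contains a metric \eqref{GH} near a generic point. If $\dim Y=3$, then $\cK$ contains a triple of rank four.
\end{prop}
\begin{pf}
Let $\dim Y=2$. Lift $\Phi$ to a resolution of $Y$, and let $C$ be the image of $L$. The surjection $ds:N\to\OO(2)$ of Lemma \ref{eval} factors through the normal bundle of $C$, so $C^2=2$. The Hodge index theorem gives $2\deg Y\leq 4$. Thus $Y$ is a quadric surface and $k=4$. The conics are smooth plane sections, so they avoid the singular locus of $Y$. As $\kappa_Y=\OO(-2)$, the vertical bundle of the submersion $\Phi$ is trivial. A real generator of it defines a nowhere vanishing conformal Killing vector on $X$. By the Jones--Tod correspondence \cite{JT}, $[\gamma]$ is given by an abelian monopole on the Einstein--Weyl space whose minitwistor space is $Y$. For a smooth quadric or a quadric cone this is a space of constant curvature \cite{H82}, and we obtain \eqref{GH}.

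Let $\dim Y=3$, and let $L$ be generic. The map taking a section in $\C\otimes\cK$ to its one--jet at $z\in L$ has rank four, except at finitely many $z$ where it has rank three. The complex triples with dependent jets at $z$ form a set of codimension two in the first case, and one in the second. The union of these sets over $z\in L$ is therefore a proper algebraic subset. Real triples are Zariski dense, so some real triple avoids this subset and restricts to a basis of $V_2$. The corresponding $\phi$ is a submersion along $L$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm1}.]
One of the four cases holds by Propositions \ref{rank4}, \ref{rank3} and \ref{dichotomy}. In case (2) a basis of $\cK$ has rank zero. In case (3) it has rank three, as \eqref{delta} is neither zero nor surjective. In case (4) the twistor space maps to a quadric surface with trivial vertical bundle \cite{JT,H82}, so $\cH$ is the pull--back of $\OO(1)$. The four linear forms exhaust $\cK$ and are invariant under $\p_\tau$, so no triple has rank four. The cases are thus mutually exclusive. Examples of (3) and (4) are given in \S\ref{sec6}.
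\end{pf}

\subsection{Adjunction and del Pezzo threefolds}
In the rest of this Section $\dim Y=3$.
\begin{lemma}\label{adj}
Let $\tY$ be a smooth projective threefold, and let $\OO(1)$ be a globally generated line bundle on $\tY$ with $d=\OO(1)^3>0$. Let $\cZ\to\tY$ be a holomorphic map of generic rank three which pulls $\OO(1)$ back to $\cH$. Then $H^1(\tY,\OO)=0$, a general curve section of $\tY$ is connected of genus $\epsilon\leq1$, and
\[
h^0(\tY,\OO(1))=d+3-\epsilon .
\]
If $\epsilon=1$, then $\kappa_{\tY}(2)$ has a non--zero section and $\cZ\to\tY$ is a local biholomorphism.
\end{lemma}
\begin{pf}
Pulling back twisted differential forms to $\cZ$ is injective. By Lemma \ref{jets}, $\tY$ has no holomorphic one--forms, so $H^1(\tY,\OO)=0$. Similarly
\[
h^0(\kappa_{\tY}(2))\leq h^0(\kappa_\cZ\otimes\cH^2)=1 .
\]
Let $B\subset S$ be general curve and surface sections. They are smooth and connected by Bertini's theorems. The Kawamata--Viehweg theorem gives $H^1(\kappa_{\tY}(1))=0=H^2(\tY,\OO(-1))$. Hence $H^1(S,\OO)=0$, and by duality $H^1(S,\kappa_S)=0$. It follows that all four maps
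\begin{gather}
H^0(\tY,\OO(1))\to H^0(S,\OO(1))\to H^0(B,\OO(1)),\label{ladder}\\
H^0(\kappa_{\tY}(2))\to H^0(\kappa_S(1))\to H^0(\kappa_B)\nonumber
\end{gather}
are surjective. The second row gives $\epsilon\leq1$. The first row and the Riemann--Roch theorem on $B$ give the formula. If $\epsilon=1$ there is a non--zero section of $\kappa_{\tY}(2)$. It pulls back to a non--zero constant, so the Jacobian of the map has no zeros.
\end{pf}

A {\em del Pezzo threefold} of degree $d$ is a normal projective threefold with canonical Gorenstein singularities, and an ample bundle $\OO(1)$ such that $\kappa=\OO(-2)$ and $\OO(1)^3=d$. It has $h^0(\OO(1))=d+2$. The smooth ones with $2\leq d\leq5$ are simply connected, and $\OO(1)$ is globally generated and generates the Picard group \cite{IP}.

\begin{prop}\label{delpezzo}
Let $k\geq5$. Then either $k=5$ and $Y$ is a quadric, or $Y$ is a del Pezzo threefold of degree $k-2$ and, after shrinking, $\cZ$ is open in a resolution of $Y$. In the second case the ideal of $Y$ is generated by a cubic if $k=5$, by two quadrics if $k=6$, and by the five Pfaffians of a real skew $5\times5$ matrix of linear forms if $k=7$.
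\end{prop}
\begin{pf}
Apply Lemma \ref{adj} to a resolution $\tY$ of $Y$. Here $d=\deg Y$ and $h^0(\tY,\OO(1))=k$.

Let $\epsilon=1$. Then $d=k-2\geq3$, and $\cZ$ is open in $\tY$ after shrinking. The section ring $\bigoplus_nH^0(B,\OO(n))$ is the coordinate ring of an elliptic normal curve, so it is Gorenstein and generated in degree one. By \eqref{ladder} the section ring of $S$ maps onto it, with kernel generated by an element of degree one, and so is also generated in degree one. The same step passes from $S$ to $\tY$. Thus the section ring of $\tY$, which is normal, is the coordinate ring of $Y$, and that of $B$ is its quotient by a regular sequence of two linear forms. Hence $Y$ is normal and arithmetically Gorenstein with $\kappa_Y=\OO(-2)$, and it has the same graded Betti numbers as $B$. Its singularities are canonical, because the generator of $\kappa_Y(2)$ extends to $\tY$. The description of the ideal follows. For $k=7$ we use the theorem of Buchsbaum and Eisenbud \cite{BE}, over $\R$, that a Gorenstein ideal of codimension three is Pfaffian.

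Let $\epsilon=0$, so that $d=k-3$ and $Y$ has minimal degree. If $d=2$ then $Y$ is a quadric. If $d\geq3$, then $Y$ is a cone over the Veronese surface or a rational normal scroll \cite{EH}. In each case we shall see that $k\leq9$, and find a bundle $\cM\cong\ov\cM$ of degree one with three independent sections. This contradicts Lemma \ref{degone}(1). Note that a bundle with two independent sections has positive degree, and that a square root of $\cH$ is isomorphic to its conjugate.
\begin{itemize}
\item For the Veronese cone $k=7$. Let $\cM$ be the pull--back of $\OO(1)$ under the projection to $\CP^2$. Then $\cH\otimes\cM^{-2}$ has a non--zero section, so $\cM^2\cong\cH$ by Lemma \ref{jets}(1).
\item Let $Y$ be a scroll of type $(a_1,a_2,a_3)$, where $0\leq a_1\leq a_2\leq a_3$ and $\sum a_i=d$, and let $a_3\geq2$. Let $\cM$ be the pull--back of $\OO(1)$ from the base $\CP^1$. As $\cH\otimes\cM^{-a_3}$ has a non--zero section, $a_3=2$ and $\cM^2\cong\cH$. Thus $k\leq9$, and $h^0(\cM)=h^0(\cH\otimes\cM^{-1})\geq\sum a_i\geq3$.
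\item The remaining scroll is $\CP^1\times\CP^2$, with $k=6$. The pull--backs of $\OO(1,0)$ and $\OO(0,1)$ both have degree one. The real structure cannot swap the factors, and we take $\cM$ to be the second of them.
\end{itemize}
\end{pf}

\begin{prop}\label{converse}
Let $Y'$ be a real del Pezzo threefold of degree $d$. Let $L$ be a real rational curve of degree two in a resolution of $Y'$, with no real points and normal bundle $\OO(1)\oplus\OO(1)$. Then the resulting conformal structure has $k\geq d+2$. Equality holds if $Y'$ is smooth, $L\subset Y'$ and $2\leq d\leq5$.
\end{prop}
\begin{pf}
The bundle $\kappa(2)$ of the resolution has a non--zero section and has degree zero on $L$. It is therefore trivial on $\cZ$. So $\cH=\OO(1)$ and $k\geq d+2$.

Let $Y'$ be smooth with $2\leq d\leq 5$. Take $s\in H^0(\cZ,\cH)$ and a non--zero $s_0\in H^0(Y',\OO(1))$. By Lemma \ref{jets}(3) the graph of $s/s_0$ has a three--dimensional Zariski closure in $Y'\times\CP^1$. Apply Lemma \ref{adj} to a resolution $\tY$ of this closure, with $\OO(1)$ pulled back from $Y'$. A general curve section of $\tY$ has genus at most one, and covers an elliptic curve section of $Y'$. This covering is unramified, so the finite part of the Stein factorisation of $\tY\to Y'$ has no branch divisor. By purity of the branch locus and simple connectivity, $\tY\to Y'$ is birational. Thus $s$ is a rational section of $\OO(1)$. Its polar divisor misses $L$, and must be zero as the Picard group has rank one.
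\end{pf}

\subsection{Conics meeting a holomorphic curve}
It remains to consider the cases where $Y$ is $\CP^3$ or a quadric threefold.
\begin{defi}\label{modif}
Let $(Y,S)$ be $\CP^3$ with a real quadric surface, or an irreducible real quadric threefold with a real hyperplane section. Let $C$ be a real conic without real points in the smooth locus of $Y$. Suppose that at each point of $C\cap S$ we are given centred coordinates $(t,y,z)$, conjugate at conjugate points, such that $t$ is a coordinate on $C$, the equation of $S$ is $t^a=0$ with $a\in\{1,2\}$, and $t^a$ divides $y|_C$. The {\em modification} of $Y$ along the curve $\Gamma=\{t^a=y=0\}\subset S$ is obtained from a neighbourhood of $C$ by substituting
\begin{equation}\label{subst}
(t,w,z)\longmapsto(t,y,z)=(t,t^aw,z)
\end{equation}
at each of these points.
\end{defi}
The modification is an open set in the blow--up of $\Gamma$, and $a=2$ occurs only when $S$ is a double plane. The conic $C$ lifts to it, and its deformations there come from the conics whose intersection with $S$ lies in $\Gamma$. The canonical bundle is the pull--back of $\kappa_Y(S)=\OO(-2)$. If the lift of $C$ has normal bundle $\OO(1)\oplus\OO(1)$, we therefore get an ASD structure with $k\geq4$ from $\CP^3$, and with $k\geq5$ from a quadric.

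We shall use the following observation twice.
\begin{lemma}\label{planes}
If $k\geq5$ then, after shrinking, the plane of $\Phi(L_x)$ is not contained in $Y$.
\end{lemma}
\begin{pf}
Otherwise, by analytic continuation, the planes of all small complex deformations of $L_x$ lie in $Y$. The deformations through a point $z$ sweep out an open set, so $Y$ is a cone with vertex $\Phi(z)$. As this holds for an open set of $z$, the threefold $Y$ is linear, and $k=4$.
\end{pf}

\begin{prop}\label{small}
Let $Y$ be a quadric threefold or $\CP^3$. After shrinking, either $\cZ$ is open in a modification of $Y$, or $Y=\CP^3$ and $\cZ$ is open in a resolution of a del Pezzo threefold which is a double cover of $\CP^3$ branched over a quartic.
\end{prop}
\begin{pf}
Let $Y$ be a quadric. By Lemma \ref{planes} each conic is a smooth plane section of $Y$, and so lies in its smooth locus, where $\kappa_Y=\OO(-3)$. The Jacobian $j$ of $\Phi$ is then a section of $\kappa_\cZ\otimes\cH^3=\cH$, which can be normalised to be real. Thus $j$ is a real linear form, and after shrinking it has two simple zeros on each twistor line.

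Let $Y=\CP^3$. Now the Jacobian is a real section $j$ of $\cH^2$. Take a non--zero $s_0\in\cK$, and let $\tY$ be a resolution of the Zariski closure of the image of $(\Phi,j/s_0^2)$ in $\CP^3\times\CP^1$. This is a threefold by Lemma \ref{jets}(3). Lemma \ref{adj}, with $\OO(1)$ pulled back from $\CP^3$, gives $4=d+3-\epsilon$. If $(d,\epsilon)=(2,1)$, the Stein factorisation of $\tY\to\CP^3$ is a normal double cover. Its branch surface is a quartic, as the preimage of a general line has genus one. By Lemma \ref{adj} its singularities are canonical, and $\cZ$ is open in $\tY$ after shrinking.

Otherwise $d=1$, and $j=P/Q$ for coprime real forms $P,Q$ on $\CP^3$. We claim that $j$ is a quadratic form. After shrinking
\[
\mathrm{div}\,j=D_1+D_2,\qquad D_i=E_i+\ov{E_i},
\]
where each $E_i$ crosses the twistor lines once, and possibly $D_1=D_2$. The divisor of $\Phi^*Q$ is mapped into $\{P=Q=0\}$, which has dimension at most one, so $j$ vanishes on it. It is thus of the form $m_1D_1+m_2D_2$, with $m_1+m_2=\deg Q$. If $m_1=m_2=m$, then $Q=cj^m$ and $Q^{m+1}=cP^m$, so $m=0$ by coprimality. If $m_1\neq m_2$, comparing $Q^2$ with $j^{m_1+m_2}$ shows that $\OO(D_1-D_2)$ is torsion. Then $\OO(D_1)\cong\OO(D_2)\cong\cH$, and $j$ is a product of two linear forms. This proves the claim. If $D_1=D_2$, then again $\OO(D_1)\cong\cH$, and $j$ is a constant multiple of the square of a real linear form.

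For both types of $Y$ set $S=\{j=0\}\subset Y$. Near a zero of $j$ on $L$ the equation of $S$ is $t^a=0$, where $t$ restricts to a coordinate on $L$. Here $a=2$ if $Y=\CP^3$ and $D_1=D_2$, and $a=1$ otherwise. Using $t$ as a coordinate on both $\cZ$ and $Y$, write $\Phi=(t,y,z)$. The Jacobian of $(y,z)$ along the level sets of $t$ is $t^a$ times a unit. So $\Phi$ has rank at most one on $E=\{t=0\}$.

If $\Phi(E)$ were a point, then $t$ would divide both $y$ and $z$, so $a=2$ and $Y=\CP^3$. Every conic would pass through this point and its conjugate. The pencil of planes through the two points would give a non--constant meromorphic function which is constant on twistor lines, contrary to Lemma \ref{jets}(2).

Thus $\Phi|_E$ has rank one, and we can take $(t,w,z)$ as coordinates on $\cZ$ for some $w$. Then $\p y/\p w$ is $t^a$ times a unit. Integrating, and redefining $w$, gives $y=y_0(t,z)+t^aw$. Replacing $y$ by $y-y_0(t,z)$ puts $\Phi$ in the form \eqref{subst}. We use the conjugate coordinates at the conjugate point. Elsewhere on $L$ the map $\Phi$ is a local biholomorphism, so it lifts to an open embedding in the modification.
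\end{pf}

Propositions \ref{dichotomy}, \ref{delpezzo} and \ref{small} establish parts (1)--(3) of Theorem \ref{thm2}.

\section{Seven or more K\"ahler metrics}\label{sec5}
\subsection{Symmetric spaces}
The gap between $8$ and $10$ in the next Proposition can also be extracted from the curvature condition of \cite{DTk}. Our argument treats both values at once.
\begin{prop}\label{eight}
If $k\geq9$, then $[\gamma]$ is conformally flat and $k=10$. If $k=8$, then near a generic point $[\gamma]$ contains the Fubini--Study or the Bergman metric.
\end{prop}
\begin{pf}
By Proposition \ref{delpezzo}, $\cZ$ is open in a resolution $\tY$ of $Y$. As $H^1(\tY,\OO)=0$, there are only countably many line bundles $\cM$ on $\tY$. If $\cM$ has degree one, Lemma \ref{jets}(2) shows that
\begin{equation}\label{restr}
H^0(\tY,\cM)\longrightarrow H^0(L_x,\cM)\quad\mbox{has rank}\quad\min(h^0(\tY,\cM),2)
\end{equation}
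for $x$ in an open dense set. By Baire's theorem we can fix $x$ such that this holds for all such $\cM$.

Vanishing to second order along $L=L_x$ imposes at most $3+4$ real conditions on $s\in\cK$. Let $s\neq0$ satisfy them. Its normal Hessian is a real element of $H^0(L,\Sym^2N^*\otimes\cH)=\Sym^2(\C^2)$. It is non--zero by Lemma \ref{jets}(1), and so non--degenerate. Near $L$ the divisor of $s$ therefore consists of two conjugate smooth surfaces crossing along $L$, and $L$ has self--intersection one in each.

These two surfaces belong to different components of the divisor of $s$ on $\tY$. Otherwise a resolution of one component would contain two disjoint curves of self--intersection one, contrary to the Hodge index theorem. Let $D_s$ be one of the two components, and let $\cM=\OO(D_s)$. Then $\cM$ has degree one, and $\cM\otimes\ov\cM\cong\cH$ near $L$. It has a non--zero section vanishing on $L$, so $h^0(\tY,\cM)\geq3$ by \eqref{restr}. If $k=8$, Lemma \ref{degone}(2) completes the proof.

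The divisor $D_s$ determines $s$ up to scale. If $k\geq9$ there are thus uncountably many $D_s$, and two of them are linearly equivalent. The corresponding $\cM$ has $h^0\geq4$ by \eqref{restr}, and Lemma \ref{degone}(1) applies.
\end{pf}

\subsection{The quintic threefold}
\begin{lemma}\label{smooth}
If $k=7$, then $Y$ is a smooth linear section of the Grassmannian $\mathrm{Gr}(2,5)$.
\end{lemma}
\begin{pf}
Let $\Theta$ be the skew matrix of Proposition \ref{delpezzo}, regarded as a map $\Lambda^2\R^5\to\cK$. If this were not onto, $Y$ would be a cone over a variety of degree five and dimension at most two, contrary to Lemma \ref{jets}(3). So $\Theta$ has a three--dimensional kernel $\cN$, and $Y$ is the variety of skew forms of rank two on $\C^5$ which annihilate $\cN$.

The quotients $\C^5/\ker\Theta(z)$ form a bundle $\cE\to\cZ$ of rank two with a real structure. We have $\Lambda^2\cE=\cH$, and the wedge product of the sections $b,b'\in\C^5$ is $\Theta(b,b')$. The map $\C^5\to H^0(\cZ,\cE)$ is injective, as a vanishing row of $\Theta$ would make four of the Pfaffians zero. By Lemma \ref{planes} the plane of $\Phi(L)$ does not lie in $\mathrm{Gr}(2,5)$. Hence the planes $\cE_z^*\subset(\C^5)^*$ with $z\in L$ have no common non--zero vector, and do not lie in a three--dimensional subspace. It follows that $\cE|_L=\OO(1)\otimes\C^2$, with $\C^2$ quaternionic, and that
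\[
\C^5\longrightarrow H^0(L,\cE)=V_1\otimes\C^2
\]
is onto. Let $e$ be a real vector spanning its kernel.

The second exterior power of this map sends $\C\otimes\cN$ into $\Lambda^2V_1\otimes\Sym^2(\C^2)$, which is the kernel of the wedge product on $L$. We claim that it is injective on $\C\otimes\cN$. If not, $\cN$ contains $e\wedge b\neq0$ with $b$ real. The section $b|_L$ is real and non--zero, so it has no zeros. Near $L$ the section $e$ is then a holomorphic, and so constant, multiple of $b$. As $e|_L=0$ this makes $e$ the zero section, which is impossible.

Suppose that $\C\otimes\cN$ contains a decomposable element $b\wedge b'\neq0$. Its image is a non--zero decomposable element of $\Lambda^2V_1\otimes\Sym^2(\C^2)$, so $b|_L$ and $b'|_L$ span $V_1\otimes c$ for some $c\in\C^2$. Near $L$ the sections $b,b'$ therefore generate a line sub--bundle $\cM$ of degree one, and $\cE=\cM\oplus\ov\cM$. Then $2h^0(\cM)\geq5$ and $\cM\otimes\ov\cM=\cH$, so $k=8$ by Lemma \ref{degone}(2). This is a contradiction.

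The conormal space to $\mathrm{Gr}(2,5)$ at a skew form is the second exterior power of its three--dimensional kernel, and consists of decomposable elements. The linear section $Y$ is therefore transverse.
\end{pf}

We need the following facts \cite{IP,MU,IM}. The smooth three--dimensional linear section of $\mathrm{Gr}(2,5)$ is unique up to isomorphism, and its automorphism group is $SO(3,\C)$. It is the variety of commuting two--planes in the space of traceless symmetric $3\times3$ matrices, and the orbit of the plane of diagonal matrices is dense in it.

\begin{prop}\label{propseven}
The metric \eqref{seven} is Riemannian, and for one of the orientations it is ASD with $k=7$. Every structure with $k=7$ is locally isomorphic to its conformal class near a generic point.
\end{prop}
\begin{pf}
The real forms of a projective variety with automorphism group $SO(3,\C)$ correspond to non--degenerate real ternary quadratic forms $\eta$ up to scale. So we may assume that $\eta=\mathrm{diag}(1,1,\pm1)$, and that $Y$ consists of the commuting planes in $\C\otimes W$, where $W$ is the space of real traceless $\eta$--self--adjoint matrices. These are the planes isotropic for the skew forms
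\[
\omega_\xi(B,B')=\Tr(\xi[B,B']),\qquad \xi\in\mathfrak{so}(\eta)\cong\R^3 .
\]
Apply the proof of Lemma \ref{smooth} to this presentation of $Y$. It shows that the planes parametrised by a twistor line span a hyperplane $P^\perp$ for the trace form, with $P\in W$ real, and that the $\omega_\xi$ restrict to a three--dimensional space of forms on $P^\perp$.

The conic is the null cone of the wedge product on the annihilator of this space in $\Lambda^2P^\perp$. The wedge product on $\Lambda^2P^\perp$ has signature $(3,3)$. So we get a smooth conic without real points iff the quadratic form
\[
\xi\longmapsto\omega_\xi\wedge\omega_\xi\wedge\Tr(P\,\cdot)\in\Lambda^5W^*
\]
is definite. This form depends linearly and equivariantly on $P$, and is not identically zero. By Schur's lemma it is a non--zero multiple of the form with matrix $A=\eta P$. A definite $A$ with $\Tr(\eta A)=0$ exists only if $\eta=\mathrm{diag}(1,1,-1)$, and after scaling it lies on the hypersurface in Theorem \ref{thm2}(4).

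Conversely, each $A$ on this hypersurface gives a real conic $L\subset Y$ without real points. It is the zero scheme of the section $P$ of $\cE$, and its plane is not in $\mathrm{Gr}(2,5)$. So its normal bundle is $\cE|_L=\OO(1)\otimes\C^2$, with space of sections $(\C\otimes W)/\C P$. The hypersurface therefore carries an ASD structure, and $k=7$ by Proposition \ref{converse}.

A vector $dP$ is null iff some commuting plane is orthogonal to both $P$ and $dP$. By density it is enough to evaluate \eqref{seven} when this plane is diagonal in a complex orthonormal basis. Then $P$ and $dP$ are symmetric with zero diagonals. Let $\mathbf a,\mathbf b\in\C^3$ list their off--diagonal entries, and let $\mathbf c=\mathbf a\times\mathbf b$. We find
\[
\Tr(P^2)\Tr(dP^2)-\big(\Tr(P\,dP)\big)^2=4\,\mathbf c\cdot\mathbf c,\qquad
\Tr\big([P,dP]^2\big)=-2\,\mathbf c\cdot\mathbf c ,
\]
so \eqref{seven} vanishes on null vectors. Any $A$ can be diagonalised by $SO(2,1)$, and at a diagonal $A$ the form \eqref{seven} equals
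\[
3(A_{11}dA_{22}-A_{22}dA_{11})^2+12\sum_{i<j}A_{ii}A_{jj}\,dA_{ij}^2 .
\]
This is positive definite on the hypersurface, so it represents the conformal class.
\end{pf}

This completes the list in Theorem \ref{thm2}.

\section{Examples}\label{sec6}
The value $k=10$ is attained by the flat structure, $k=8$ by the two symmetric spaces \cite{ABM}, and $k=7$ by \eqref{seven}. Poon's metrics on $2\ov{\CP}^2$ have $k=6$ \cite{P86}. We now give examples with $k=5,4$ and $3$.

\subsection{Five K\"ahler metrics and a free function}
Let $Y$ be the quadric $\sum_{i=1}^5(Z^i)^2=0$, and let $C$ be its section by a real plane. Let $S$ be a real hyperplane section which meets $C$ in two points $p,\ov p$. The normal bundle of $C$ is $\OO(2)\otimes\C^2$, where now $\C^2$ has a real structure. Choose a germ of a smooth curve $\Gamma\subset S$ at $p$ whose tangent defines a vector $c\in\C^2$ independent of $\ov c$. In the modification along $\Gamma$ and $\ov\Gamma$, the normal bundle of $C$ consists of the sections which are parallel to $c$ at $p$, and to $\ov c$ at $\ov p$. It is
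\[
\OO(2)(-\ov p)\,c\ \oplus\ \OO(2)(-p)\,\ov c\ \cong\ \OO(1)\oplus\OO(1).
\]
The real conics in $Y$ near $C$ which meet $\Gamma$ thus form an ASD manifold with $k\geq5$.

If $k\geq6$, then after shrinking $\cZ$ is open in a projective threefold on which the map to $Y$ is rational, by Proposition \ref{delpezzo}. The preimage of $S$ is then part of an algebraic surface, and its image $\Gamma$ lies in an algebraic curve. So $k=5$ for every transcendental $\Gamma$. In this case $[\gamma]$ determines $\Phi$, and hence $\Gamma\cup\ov\Gamma$, up to a projective transformation. These structures depend on an arbitrary holomorphic function of one variable.

\subsection{Compact counterexamples}
LeBrun's metrics on $n\ov{\CP}^2$ are locally conformal to \eqref{GH} with $h$ hyperbolic \cite{L91}. For $n\geq4$ their twistor spaces have $h^0(\cH)=4$, and $Y$ is a smooth quadric surface \cite{P92}. They belong to case (4) of Theorem \ref{thm1}. They are nowhere conformally hyper--K\"ahler, as a hyper--K\"ahler triple would satisfy a quadratic relation of rank three.

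\subsection{Counterexamples with exactly three K\"ahler metrics}
\begin{prop}
Let $T$ be a folded plane such that $\Gamma$ lies in no algebraic curve. Then there is an affine bundle over $T$ which gives a structure in case (3) of Theorem \ref{thm1}.
\end{prop}
\begin{pf}
Let $\mathcal I$ be the ideal sheaf of $C\subset T$. Affine bundles modelled on $\cL$, together with a section $L$ over $C$, are classified by $H^1(T,\cL\otimes\mathcal I)$. The germ $T$ is covered by two Stein sets, so this group maps onto $H^1(\cL\otimes\mathcal I/\mathcal I^3)$, which has dimension four, and onto $H^1(C,\OO(-2))$. The last image is the class of the extension
\[
0\longrightarrow\OO\longrightarrow N\longrightarrow\OO(2)\longrightarrow0,
\]
and $N=\OO(1)\oplus\OO(1)$ when it is non--zero. The trivial affine bundle accounts for a subspace of dimension at most one. A general real class therefore gives a twistor space $\cZ$ in an affine bundle which is non--trivial near $C$. Let $\phi:\cZ\to T\to\CP^2$ be the projection. Then $\kappa_\cZ=\phi^*\OO(-2)$, so $\phi$ is given by a triple. Its critical set is the preimage $E+\ov E$ of $R$, and $E$ maps onto $\Gamma$.

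Suppose that $k\geq4$. By \S\ref{sec4}, after shrinking, $\phi=\pi\circ\Phi'$. Here $\Phi'$ maps $\cZ$ to the smooth locus of a projective variety, and $\pi$ is a rational map which is regular on the image. The map $\Phi'$ is a submersion, except along the divisors $t=0$ in the case of a modification. The critical values of $\pi$ lie in an algebraic curve, so $\pi$ is a submersion at a general point of $\Phi'(E)$. Hence $\Phi'$ comes from a modification, and $E$ is one of the divisors $t=0$ in \eqref{subst}.

If $a=1$, the image of $d\Phi'$ on $E$ is spanned by $\p_t+w\p_y$ and $\p_z$. It must contain the kernel of $d\pi$ for an open set of $w$, so this kernel is spanned by $\p_z$. Then $\phi(E)$ is a point, which is false. Therefore $a=2$, so that $k=4$, $\dim Y=3$, and some non--zero $\ell\in\cK$ vanishes on $E+\ov E$. By analytic continuation this also holds near the original line $L$.

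Let $\nu$ be the pull--back of the section of $\OO(R)$ which defines $R$. Then $\ell/\nu$ is a section of a bundle of degree zero, and has no zeros. So $\nu/\ell$ is a holomorphic section of the pull--back of $\cL$. Its differential along the fibres is a constant multiple of the form $\alpha$ of \S\ref{affine}. If the constant is non--zero, then $\alpha$ has a global primitive and the affine bundle is trivial. If it is zero, then $\ell$ is pulled back from $T$. As $\Gamma$ is not contained in a line, $\ell$ and the triple span $\cK$, and so $\dim Y=2$. Both alternatives are contradictions, and $k=3$.
\end{pf}

\end{document}
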